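\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\IPRWM}{\text{\tt IPRWM}}
\newenvironment{statement}[1]
  {\par\medskip\noindent{\bf #1}\quad\itshape}{\par\medskip}
\newcommand{\demo}[1]{\par\medskip\noindent{\bf #1}\quad}

\begin{document}
\title{IP-rigidity and the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aaronson, Hosseini and
Lema\'nczyk that the group $G_2(b)$ is uncountable whenever some weakly
mixing transformation is IP-rigid along $b$. The proof takes successive
midpoints in Hilbert space and applies the parallelogram law. It needs
neither the eigenvalue theory of the original proof nor the analysis of
infinite products in Grivaux's later proof.
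\end{abstract}
\subjclass[2020]{37A05, (37A30, 37A46)}
\keywords{IP-rigidity, IP-Dirichlet measure, spectral measure,
parallelogram law.}
\maketitle

\section*{\S0 Introduction}

Throughout, $T$ is an invertible, measure preserving transformation of a
non-atomic, standard probability space $(X,\B,m)$, and $b=(b_1,b_2,\dots)$
is a strictly increasing sequence of natural numbers. For finite
$F\subset\N$ put $b(F):=\sum_{k\in F}b_k$, so that $b(\varnothing)=0$.
The characters of $\T=\mathbb R/\mathbb Z$ are $\chi_n(t):=e^{2\pi int}$.

\subsection*{IP-rigidity}
Let $U$ be a unitary operator on a Hilbert space $H$. Call $f\in H$
{\it IP-rigid along $b$} if
\[
\e_K:=\sup\,\{\|U^{b(F)}f-f\|_H:\ F\subset\N\cap[K,\infty)\ \text{finite}\}
\xrightarrow[K\to\infty]{}0 .
\]
Both of the following notions from \cite{AHL} are cases of this.
\begin{itemize}
\item $T$ is {\it IP-rigid along $b$} if every $f\in L^2(m)$ is IP-rigid
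along $b$ for the operator $Uh=h\circ T$.
\item A probability $\mu$ on $\T$ is {\it IP-Dirichlet along $b$} if
$1\in L^2(\mu)$ is IP-rigid along $b$ for the operator $Uh=\chi_1h$.
\end{itemize}
One writes $b\in\IPRWM$ when some weakly mixing $T$ is IP-rigid along $b$.

\subsection*{The group $G_2$}
With $\|x\|$ the distance from $x$ to the nearest integer, let
\[
G_2(b):=\Big\{t\in\T:\ \sum_{k\ge1}\|b_kt\|^2<\infty\Big\}.
\]
This is a Borel subgroup of $\T$. Since
$4\|nt\|\le|\chi_n(t)-1|\le2\pi\|nt\|$, it is also the set where
$\sum_k|\chi_{b_k}-1|^2$ converges.

\subsection*{Results}
An IP-rigid vector can be approximated by vectors whose displacements
are square summable.

\begin{statement}{Proposition 1}
If $f\in H$ is IP-rigid along $b$, then for each $K\ge1$ there is
$g\in H$ with
\[
\|g-f\|_H\le\e_K\qquad\&\qquad
\sum_{k\ge K}\|U^{b_k}g-g\|_H^2\le4\|f\|_H^2 .
\]
\end{statement}

The main theorem of \cite{AHL} follows on looking at the spectral measure
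of $g$.

\begin{statement}{Theorem 2 {\rm(Aaronson, Hosseini, Lema\'nczyk)}}
\begin{enumerate}
\item[\rm(i)] If $b\in\IPRWM$, then $G_2(b)$ is uncountable.
\item[\rm(ii)] If $\mu$ is IP-Dirichlet along $b$, then $\mu(G_2(b))=1$.
\end{enumerate}
\end{statement}

Part (i) is Theorem 2 of \cite{AHL} as stated there. Part (ii) is the
stronger fact established in the course of its proof.

\subsection*{Earlier proofs of Theorem 2}
In \cite{AHL}, $\mu$-almost every point is shown to be an eigenvalue of
the Mackey range of a cocycle over the dyadic odometer. A theorem of
Aaronson and Nadkarni \cite{AN} then identifies the eigenvalue group with
$G_2(b)$.

The closest earlier work, and the simplest earlier proof known to us, is
that of Grivaux \cite[\S2]{G}. She observes that
$\prod_{k=K}^N\frac12(1+\chi_{b_k})$ is an average of characters
$\chi_{b(F)}$, and so has integral near $1$. She then shows by dominated
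convergence that $\prod_k|\cos\pi b_kt|$ converges to a non-zero limit
almost everywhere, passes from this product to the series
$\sum_k(1-|\cos\pi b_kt|)$, and expands the cosine to second order.

We keep Grivaux's averaging, which also appears in the work of Kra and
Shalom \cite{KS} on ergodic averages along IP sets. Her three subsequent
steps are replaced by one telescoping sum of norms, and the exponent $2$
in $G_2$ comes from the parallelogram law. The midpoint iteration is due
to Krasnosel'ski\u\i\ \cite{K} in the case of a single map, and
telescoping its squared displacements is a standard device of fixed point
theory (see \cite{BP}). Averaging over commuting operators one after
another is familiar from the Markov--Kakutani theorem.

\subsection*{Organization of the paper}
Proposition 1 is proved in \S1 and Theorem 2 in \S2. The remarks in \S3
are not needed for either proof.

\section*{\S1 Successive midpoints}

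\demo{Proof of Proposition 1}
The operators $A_k:=\frac12(I+U^{b_k})$ are contractions which commute
with $U$ and with each other. Define
\[
f_K:=f,\qquad f_{k+1}:=A_kf_k\quad(k\ge K).
\]

Let $n>k\ge K$. The vector $A_k\cdots A_{n-1}f$ is a convex combination
of the vectors $U^{b(F)}f$ with $F\subset\{k,\dots,n-1\}$, so it lies
within $\e_k$ of $f$. Applying $A_K\cdots A_{k-1}$ (the identity if $k=K$)
gives $\|f_n-f_k\|_H\le\e_k$. Hence $f_n$ converges to some $g$, and
$\|g-f\|_H\le\e_K$.

Since $U^{b_k}f_n-f_n=A_k\cdots A_{n-1}(U^{b_k}f_k-f_k)$, we have
\begin{equation*}\tag{$\diamondsuit$}
\|U^{b_k}f_n-f_n\|_H^2\le\|U^{b_k}f_k-f_k\|_H^2
=4\|f_k\|_H^2-4\|f_{k+1}\|_H^2 ,
\end{equation*}
the equality being the parallelogram law for $f_k$ and $U^{b_k}f_k$.
Let $n\to\infty$ and sum over $k\ge K$. The right-hand sides telescope to
at most $4\|f\|_H^2$. \qed

\section*{\S2 Proof of Theorem 2}

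By Herglotz's theorem, each $g\in H$ has a {\it spectral measure} $\s_g$,
the finite positive measure on $\T$ with
$\langle U^ng,g\rangle=\int\chi_n\,d\s_g$ for all $n\in\mathbb Z$. For the
vector $g$ of Proposition 1,
\[
\int_\T\sum_{k\ge K}|\chi_{b_k}-1|^2\,d\s_g
=\sum_{k\ge K}\|U^{b_k}g-g\|_H^2<\infty ,
\]
and therefore
\begin{equation*}\tag{$\star$}
\s_g(\T\setminus G_2(b))=0 .
\end{equation*}

\demo{Proof of (i)}
Let $T$ be weakly mixing and IP-rigid along $b$, and let $H$ be the space
of mean zero functions in $L^2(m)$, with $Uh=h\circ T$. Weak mixing means
that $\s_h$ has no atoms for any $h\in H$ (see \cite{CFS}). Take $f\ne0$
in $H$ and $K$ with $\e_K<\|f\|_H$. Then $g\ne0$, so by $(\star)$ the set
$G_2(b)$ carries a non-zero measure without atoms. It is thus
uncountable. \qed

\demo{Proof of (ii)}
Take $H=L^2(\mu)$, $Uh=\chi_1h$ and $f=1$. Here $d\s_g=|g|^2d\mu$, so by
$(\star)$, $g$ vanishes $\mu$-almost everywhere outside $G_2(b)$. Hence
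\[
\mu(\T\setminus G_2(b))\le\|g-1\|_{L^2(\mu)}^2\le\e_K^2
\xrightarrow[K\to\infty]{}0.\qquad\square
\]

\section*{\S3 Remarks on the method}

\subsection*{Remark 3.1}
In the setting of (ii), the vectors $f_n$ are Grivaux's partial products.
The large step away from the original proof is hers, and the further
saving here is a smaller one. It lies in never examining the values of
these products: one only records the norm lost at each step, and by
$(\diamondsuit)$ the losses already dominate the series to be summed.

\subsection*{Remark 3.2}
For this reason, \S1 also works where no spectral measure is available.
Let $2\le p<\infty$ and replace the $U^{b_k}$ by arbitrary commuting
linear contractions $V_k$ of an $L^p$ space, with $\prod_{k\in F}V_k$ in
place of $U^{b(F)}$. Clarkson's inequality \cite{C},
\[
\|u+v\|_p^p+\|u-v\|_p^p\le2^{p-1}\big(\|u\|_p^p+\|v\|_p^p\big),
\]
gives $\|V_kf_k-f_k\|_p^p\le2^p(\|f_k\|_p^p-\|f_{k+1}\|_p^p)$. With this
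in place of the parallelogram law, the same proof yields $g$ with
$\|g-f\|_p\le\e_K$ and $\sum_{k\ge K}\|V_kg-g\|_p^p\le2^p\|f\|_p^p$.

\subsection*{Remark 3.3}
According to Remark 1.4 of \cite{AHL}, $T$ is IP-rigid along $b$ if a
dense family of sets $E\in\B$ satisfies
\[
\sum_{k\ge1}m(E\triangle T^{b_k}E)
=\sum_{k\ge1}\|1_E\circ T^{b_k}-1_E\|_{L^2(m)}^2<\infty .
\]
Proposition 1 shows that this summability is also necessary, once
indicators are replaced by functions with values in $[0,1]$. Indeed, if
$T$ is IP-rigid along $b$ and $0\le f\le1$, then every $f_n$ takes values
in $[0,1]$, and hence so does the approximating function $g$.

\end{document}
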